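\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Order one for Lipschitz potentials]{The Euler--Maruyama scheme has weak order one for Langevin diffusions with Lipschitz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak order of the Euler--Maruyama scheme for additive noise when the drift is a Lipschitz field plus the gradient of an arbitrary Lipschitz function. The gradient part is only bounded and measurable, and the order known for this class was $1/2$. We prove that the order is one. This holds for the invariant measure in Wasserstein-1 distance under dissipativity, and in Wasserstein-2 distance for Lipschitz potentials satisfying a Poincar\'e inequality. The proof uses Stein's method, with an exact Stein operator for the scheme and a cancellation that is special to gradients.

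We also prove order one on finite time intervals. In dimension one this covers every bounded measurable drift. In every higher dimension the worst-case order over bounded measurable drifts is exactly $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

For a diffusion with smooth coefficients, the Euler--Maruyama (EM) scheme approximates expectations and invariant measures with an error proportional to the step size \cite{TT,MST}. If the noise is additive and the drift is only bounded and measurable, the known order is $1/2$ \cite{BJ}. To our knowledge it has been open, even in dimension one, whether this loss is real for regular test functions. The question matters most when the drift is a gradient. The scheme is then the unadjusted Langevin algorithm, which is commonly run on potentials with kinks, such as $\ell^1$ penalties and ReLU networks.

In this paper we show that a bounded gradient causes no loss of order, however rough it is. We assume no convexity, no bound on the variation of the gradient, and no structure of its set of discontinuities.

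\subsection{Summary of results and contributions}
We consider the stochastic differential equation in $\R^d$
\begin{equation}\label{e:SDE}
\dif X_t=-b(X_t)\,\dif t+\sqrt2\,\dif B_t
\end{equation}
and its \textbf{Euler--Maruyama scheme} with step size $\eta\in(0,1]$,
\begin{equation}\label{e:EM}
\tilde X_{k+1}=\tilde X_k-\eta\,b(\tilde X_k)+\sqrt{2\eta}\,\xi_{k+1},
\end{equation}
where the $\xi_k$ are independent standard Gaussian vectors. We use two assumptions.

\smallskip
\noindent\textbf{(A1)} $b=f+g$, where $f$ is $\ell$-Lipschitz, $g$ is a Borel field with $|g|\le L$, and $g=\nabla G$ almost everywhere for an $L$-Lipschitz function $G$.

\smallskip
\noindent\textbf{(A2)} There are $m>0$ and $a\ge0$ such that $\langle f(x)-f(y),x-y\rangle\ge m|x-y|^2-a$ for all $x,y$.

\smallskip
Under (A1), equation \eqref{e:SDE} has a unique strong solution \cite{Ve}. Under both assumptions $|x|^2$ is a Lyapunov function, and since the noise is nondegenerate there is a unique invariant probability measure $\pi$. If $f=\nabla U$, then $\pi\propto e^{-U-G}$. Our first result concerns the approximation of $\pi$.

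\begin{theorem}\label{t:W1}
Assume (A1) and (A2). There are $\eta_0,c,C>0$, depending only on $d,L,\ell,m,a$ and $|f(0)|$, such that for $\eta\le\eta_0$ the scheme has a unique invariant probability measure $\pi_\eta$, and the following hold.

(i) $W_1(\pi_\eta,\pi)\le C\eta$.

(ii) If $\tilde X_0=x$, then $W_1(\mathrm{Law}(\tilde X_k),\pi)\le C\eta+C(1+|x|^4)e^{-ck\eta}$. Hence accuracy $\delta$ is reached in $O(\delta^{-1}|\log\delta|)$ steps.
\end{theorem}

The order is optimal: for $b(x)=x$ we have $\pi=\mathcal N(0,I)$ and $\pi_\eta=\mathcal N(0,(1-\eta/2)^{-1}I)$. For globally Lipschitz potentials we obtain the same order in $W_2$.

\begin{theorem}\label{t:W2}
Assume (A1) with $f=0$. Suppose that $\pi\propto e^{-G}$ is a probability measure satisfying $\mathrm{Var}_\pi(h)\le C_P\,\pi(|\nabla h|^2)$ for all $h\in H^1(\pi)$. There are $c_d,C_d>0$, depending only on $d$, such that for $\eta L^4C_P\le c_d$ the scheme has a unique invariant probability measure $\pi_\eta$, and
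\[
W_2(\pi_\eta,\pi)\le C_d\,L^3C_P\,\eta .
\]
\end{theorem}

This includes every convex Lipschitz $G$ with $e^{-G}$ integrable, because log-concave measures satisfy a Poincar\'e inequality \cite{Bo}. Our last result concerns finite time intervals.

\begin{theorem}\label{t:fin}
(i) Assume (A1) with $f$ bounded, and let $T>0$. There is $C=C(d,T,L,\ell,\|f\|_\infty)$ such that, whenever $X_0=\tilde X_0=x$, $n\eta\le T$ and $h\in\mathcal C^2(\R^d)$ has bounded first and second derivatives,
\[
|\E h(\tilde X_n)-\E h(X_{n\eta})|\le C\big(\|\nabla h\|_\infty+\|\nabla^2h\|_\infty\big)\,\eta .
\]
In dimension one this applies to every bounded Borel drift.

(ii) Let $d\ge2$, $\eta=1/n$, $X_0=\tilde X_0=0$, $h(x)=x_2$ and
\[
b(x)=-\big(\cos(x_1/\sqrt\eta),\ \sin(x_1/\sqrt\eta),\ 0,\dots,0\big).
\]
Then $|b|=1$ and
\[
\E h(X_1)-\E h(\tilde X_n)=\frac{e-2}{2(e-1)}\sqrt\eta+O(\eta).
\]
Moreover, for large $n$ the first coordinates of $X_1$ and $\tilde X_n$ are at total variation distance at least $c\sqrt\eta$.
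\end{theorem}

Together with the upper bound of \cite{BJ}, Theorem \ref{t:fin} identifies the weak order that holds uniformly over Borel drifts with $|b|\le1$. It is $1$ for $d=1$ and $1/2$ for $d\ge2$. In total variation the order is $1/2$ already for $d=1$.

\begin{remark}
The drift in Theorem \ref{t:fin}(ii) depends on $\eta$, so that statement is a worst-case lower bound. We do not track the dependence of our constants on $d$. The improvement over the sampling literature is therefore in the order in $\eta$ and in the class of potentials.
\end{remark}

\subsection{Related works}
Three lines of research are close to this paper.

\smallskip
{\it (a) Weak error for irregular drifts.}
Early rates for discontinuous drifts are in Kohatsu-Higa, Lejay and Yasuda \cite{KLY}. The closest work is that of Bencheikh and Jourdain \cite{BJ}, who prove order $1/2$ in total variation for bounded measurable drifts. They reach order one, up to a logarithm, if $\dv b$ lies in a suitable $L^p$ space, or if $d=1$ and $b$ has bounded variation. Holland \cite{Ho} obtains order $(1+\alpha)/2$, up to an arbitrarily small loss, for $\alpha$-H\"older drifts. Singular drifts and stable noise are treated in \cite{JM1,JM2,HW}, and strong rates in \cite{DGL}. In the Brownian case, the orders above $1/2$ in these works require some regularity of the drift.

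\smallskip
{\it (b) Langevin algorithms for nonsmooth potentials.}
Mou et al.\ \cite{MFWB} prove order one without convexity when the Hessian of the potential is Lipschitz. For discontinuous gradients, convex potentials are studied by Durmus, Majewski and Miasojedow \cite{DMM}, Lehec \cite{Le}, and Johnston and Sabanis \cite{JS}. Semiconvex potentials are studied by Johnston et al.\ \cite{JLMS}. Their Wasserstein and total variation rates do not exceed $1/2$. We know of no higher rate for general Lipschitz potentials.

\smallskip
{\it (c) Stein's method for invariant measures.}
Our strategy comes from Jin, Pang, Xu and Xu \cite{JPXX}, who build on Fang, Shao and Xu \cite{FSX}; see also \cite{MST}. They test the stationarity of the scheme against the solution of Stein's equation for the diffusion, and they obtain gradient bounds by mollifying the drift. For a piecewise linear drift from queueing theory this gives every order below $1/2$. Their Taylor expansion uses H\"older continuity of the Hessian of the solution, which fails under (A1). We replace it by the exact identity \eqref{e:exact} and the cancellation in Lemma \ref{l:cancel}.

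Some other ingredients have precedents. Modifying a test function to absorb a discretization error is familiar from backward error analysis and postprocessing \cite{DF,Vi}. Our Fisher information bound is a discrete analogue of an estimate of Bogachev and R\"ockner \cite{BR}, and bounds of this kind for the scheme are also used in \cite{MFWB}. The symmetrization of an odd kernel in Lemma \ref{l:cancel} is a device known from the two-dimensional Euler equations \cite{Sc}.

\subsection{Organization of the paper}
Sections \ref{s:W1}, \ref{s:W2} and \ref{s:fin} prove Theorems \ref{t:W1}, \ref{t:W2} and \ref{t:fin}, respectively. Appendix \ref{a:erg} treats the ergodicity and Fisher information of the scheme. Appendix \ref{a:lem} proves the remaining lemmas of Section \ref{s:W1}.

\subsection{Notations}
The generator of \eqref{e:SDE} is $\A\varphi=\Delta\varphi-b\cdot\nabla\varphi$, and $P_t$ is its semigroup. We write $H=e^{\eta\Delta}$, so that the transition operator of \eqref{e:EM} is
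\[
Q\psi(x)=(H\psi)(x-\eta b(x)).
\]
Absolutely continuous measures are identified with their densities, and $\mu(F)=\int F\,\dif\mu$. The entropy and Fisher information of a density are
\[
\Ent(\mu)=-\int\mu\log\mu,\qquad I(\mu)=\int\frac{|\nabla\mu|^2}{\mu}.
\]
Relative entropy is denoted by $\mathrm{KL}$, and $W_p$ is the Wasserstein-$p$ distance. Matrices carry the Hilbert--Schmidt norm. Constants $c,C$ may change from line to line and never depend on $\eta$.

\section{Proof of Theorem \ref{t:W1}}\label{s:W1}

We need two facts about the scheme. Both are proved in Appendix \ref{a:erg}.

\begin{lemma}\label{l:fisher}
Assume (A1). If $\mu$ is a bounded probability density with finite second moment, then
\[
I(\mu Q)\le\mu(|b|^2)+\frac2\eta\big(\Ent(\mu Q)-\Ent(\mu)\big).
\]
\end{lemma}

\begin{proposition}\label{p:erg}
Assume (A1) and (A2). For $\eta\le\eta_0$ the scheme has a unique invariant probability measure $\pi_\eta$. It has a smooth positive density, and
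\[
\pi_\eta(|\cdot|^4)+I(\pi_\eta)\le C,\qquad W_1(\delta_xQ^k,\pi_\eta)\le C(1+|x|^4)e^{-ck\eta}.
\]
\end{proposition}

\subsection{An exact Stein operator for the scheme}
Let $K$ be the Fourier multiplier with symbol $y/(e^y-1)$, where $y=\eta|\xi|^2$. The symbols of $H$ and $-\eta\Delta$ are $e^{-y}$ and $y$, so $H(K-\eta\Delta)=K$. Consequently,
\begin{equation}\label{e:exact}
\psi=(K-\eta\Delta)\varphi\quad\Longrightarrow\quad Q\psi-\psi=\eta\,\A_\eta\varphi,
\end{equation}
where
\[
\A_\eta\varphi(x)=\Delta\varphi(x)+\frac{K\varphi(x-\eta b(x))-K\varphi(x)}{\eta}.
\]
The second-order parts of $\A_\eta$ and $\A$ are identical, so no continuity of $\nabla^2\varphi$ is needed to compare them. For a function $F$ we write $F_\eta(z)=\eta^{-d/2}F(z/\sqrt\eta)$.

\begin{lemma}\label{l:kernel}
There are radial functions $\kappa$ and $\nu$, depending only on $d$, with the following properties.

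(i) $KF=\kappa_\eta*F$, $\int\kappa=1$, $\kappa$ is smooth, and $|\partial^\alpha\kappa(z)|\le C_\alpha e^{-|z|}$ for all $\alpha$.

(ii) $\Delta\nu=\kappa-\delta_0$, and $\int(|\nu|+|\nabla\nu|)\,e^{3|z|/4}\,\dif z<\infty$.

In particular, the operator $NF=\nu_\eta*F$ satisfies $K-1=\eta\Delta N$.
\end{lemma}

For $F\ge0$ we write
\[
SF(x)=\int F(x+\sqrt\eta\,z)\,\vartheta(\dif z).
\]
Here $\vartheta$ is a measure that depends only on $d$ and satisfies $\int e^{2|z|/3}\vartheta(\dif z)<\infty$. Like a constant, it may be enlarged finitely many times.

Put $w=\nabla\varphi$ and $v=\A\varphi$. Taylor's formula for the smooth function $K\varphi$ gives
\begin{equation}\label{e:taylor}
\A_\eta\varphi-\A\varphi=-b\cdot(K-1)w+\eta R,
\end{equation}
where
\[
R(x)=\int_0^1(1-s)\,(K\nabla w)(x-s\eta b(x))\,[b(x),b(x)]\,\dif s.
\]
Since $(K-1)w=\eta\nabla N\Delta\varphi$ and $\Delta\varphi=v+b\cdot w$, this becomes
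\begin{equation}\label{e:split}
\A_\eta\varphi-\A\varphi=\eta\,\big\{-b\cdot N\nabla v-b\cdot\nabla N(b\cdot w)+R\big\}.
\end{equation}
The bound in Lemma \ref{l:kernel}(i) is stable under shifts of length at most one. Hence, at points where $\sqrt\eta\,|b|\le1$,
\begin{equation}\label{e:local}
|R|\le|b|^2\,S|\nabla w|,\qquad |K\varphi(\cdot-\eta b)-K\varphi|\le\eta|b|\,S|w|.
\end{equation}

The difficult term in \eqref{e:split} is $g\cdot\nabla N(g\cdot w)$. The operator $\nabla N$ has norm of order $\eta^{-1/2}$, so a direct estimate gives only order $1/2$. The next lemma recovers the missing factor. It is the only step of the comparison that uses $g=\nabla G$.

\begin{lemma}\label{l:cancel}
Let $\mu\in H^1(\R^d)$ and $w\in H^1(\R^d;\R^d)$ have compact support. Then
\[
\Big|\int\mu\;g\cdot\nabla N(g\cdot w)\Big|\le L^2\int\big(|\nabla\mu|\,S|w|+|\mu|\,S|\nabla w|\big).
\]
\end{lemma}

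\begin{proof}
By density we may take $\mu$ and $w$ smooth. Denote the integral on the left by $\Theta$, and put $D(x,y)=G(x)-G(y)$. Then $|D|\le L|x-y|$, $\nabla_xD=g(x)$ and $\nabla_yD=-g(y)$.

We first integrate by parts in $x$. We have $\eta\Delta\nu_\eta=\kappa_\eta-\delta_0$, and the point mass does not contribute because $D(y,y)=0$. Thus
\[
\int\mu(x)\,g(x)\cdot\nabla\nu_\eta(x-y)\,\dif x
=-\int D\,\nabla\mu(x)\cdot\nabla\nu_\eta(x-y)\,\dif x-\frac1\eta\int D\,\mu(x)\,\kappa_\eta(x-y)\,\dif x.
\]
Multiply by $g(y)\cdot w(y)$ and integrate in $y$. In the last term use $D\,g(y)=-\frac12\nabla_y(D^2)$ and integrate by parts in $y$. We obtain $\Theta=\Theta_1+\Theta_2+\Theta_3$, where
\begin{align*}
\Theta_1&=-\iint D\,\big(\nabla\mu(x)\cdot\nabla\nu_\eta(x-y)\big)\,g(y)\cdot w(y)\,\dif x\,\dif y,\\
\Theta_2&=-\frac1{2\eta}\iint D^2\,\kappa_\eta(x-y)\,\mu(x)\dv w(y)\,\dif x\,\dif y,\\
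\Theta_3&=\frac1{2\eta}\iint D^2\,\nabla\kappa_\eta(x-y)\cdot w(y)\,\mu(x)\,\dif x\,\dif y.
\end{align*}
The measures $|z||\nabla\nu_\eta(z)|\,\dif z$ and $\eta^{-1}|z|^2|\kappa_\eta(z)|\,\dif z$ are dilations by $\sqrt\eta$ of fixed measures with the exponential moment required of $\vartheta$. Therefore
\[
|\Theta_1|\le L^2\int|\nabla\mu|\,S|w|,\qquad|\Theta_2|\le L^2\int|\mu|\,S|\nabla w|.
\]

In $\Theta_3$ the factor $D^2$ is symmetric and $\nabla\kappa_\eta$ is odd. Exchanging $x$ and $y$ gives
\[
\Theta_3=\frac1{4\eta}\iint D^2\,\nabla\kappa_\eta(x-y)\cdot\big[\mu(x)w(y)-\mu(y)w(x)\big]\,\dif x\,\dif y.
\]
For $y=x+z$ the bracket equals $\int_0^1\frac{\dif}{\dif s}\big[\mu(x+(1-s)z)\,w(x+sz)\big]\dif s$. The integral in $x$ of its modulus is thus at most
\[
|z|\int_0^1\!\!\int\Big(|\nabla\mu(x)|\,|w(x+(2s-1)z)|+|\mu(x)|\,|\nabla w(x+(2s-1)z)|\Big)\dif x\,\dif s.
\]
The measure $\eta^{-1}|z|^3|\nabla\kappa_\eta(z)|\,\dif z$ is again a dilation of a fixed measure with the required moment, and $|2s-1|\le1$. This gives the claimed bound for $\Theta_3$.
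\end{proof}

Second derivatives are controlled by a weighted form of Bochner's identity.

\begin{lemma}\label{l:bochner}
If $\zeta$ is locally Lipschitz, $\varphi\in H^2_{\rm loc}$ and $\zeta\nabla\varphi\in L^2(\R^d)$, then
\[
\|\zeta\nabla^2\varphi\|_2\le\|\zeta\Delta\varphi\|_2+2\big\||\nabla\zeta|\,|\nabla\varphi|\big\|_2.
\]
\end{lemma}

We can now compare the two Stein operators.

\begin{proposition}\label{p:cons}
Assume (A1). Let $\mu$ be a smooth positive probability density with $I(\mu)<\infty$ and $\mu(|f|^4)\le M$. Let $\varphi\in H^2_{\rm loc}$ be Lipschitz, and suppose that $v=\A\varphi$ is Lipschitz and belongs to $L^2(\mu)$. Then
\[
|\mu(\A_\eta\varphi-\A\varphi)|\le C\eta\Lambda,\qquad
\Lambda=\big(1+\sqrt{I(\mu)}\big)\|\nabla\varphi\|_\infty+\|\nabla v\|_\infty+\|v\|_{L^2(\mu)},
\]
where $C=C(d,L,\ell,M)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:bochner} to $\varphi(\cdot+z)$ with $\zeta=\sqrt\mu$. Since $\Delta\varphi=v+b\cdot w$, we get
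\begin{equation}\label{e:hess}
\|\nabla w(\cdot+z)\|_{L^2(\mu)}\le C(1+|z|)\Lambda,\qquad z\in\R^d.
\end{equation}
In particular $\|S|\nabla w|\|_{L^2(\mu)}\le C\Lambda$. We now integrate each term in the braces of \eqref{e:split} against $\mu$.

The first term contributes at most $C\|\nabla v\|_\infty$. At points where $\sqrt\eta|b|>1$, we use
\[
\|K\nabla w\|_\infty\le C\eta^{-1/2}\|w\|_\infty\le C|b|\,\|w\|_\infty.
\]
With \eqref{e:local}, this gives $|R|\le|b|^2S|\nabla w|+C|b|^3\|w\|_\infty$ everywhere. Hence $\mu(|R|)\le C\Lambda$.

For the middle term we write
\[
b\cdot\nabla N(b\cdot w)=b\cdot N\nabla(f\cdot w)+f\cdot\nabla N(g\cdot w)+g\cdot\nabla N(g\cdot w).
\]
We have
\[
|\nabla(f\cdot w)|(x+z)\le\ell\|w\|_\infty+(|f(x)|+\ell|z|)\,|\nabla w(x+z)|.
\]
By \eqref{e:hess} and the Cauchy--Schwarz inequality, the first part contributes at most $C\Lambda$. The second part contributes $-\int\dv(\mu f)\,N(g\cdot w)$, whose modulus is at most $C(1+\sqrt{I(\mu)})\|w\|_\infty$.

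For the third part, apply Lemma \ref{l:cancel} to $\chi_r\mu$ and $\chi_rw$, where $\chi_r$ is a smooth cutoff at radius $r$ with $|\nabla\chi_r|\le C/r$, and let $r\to\infty$. Since $\int|\nabla\mu|\le\sqrt{I(\mu)}$, the contribution is at most $C\Lambda$.
\end{proof}

\subsection{The first Stein's equation}
For a $1$-Lipschitz function $h$, consider
\begin{equation}\label{e:stein}
\A\varphi=h-\pi(h).
\end{equation}

\begin{lemma}\label{l:stein}
Under (A1) and (A2), equation \eqref{e:stein} has a solution $\varphi\in H^2_{\rm loc}$ with $\|\nabla\varphi\|_\infty\le C$. Moreover $\pi(|\cdot|^2)\le C$.
\end{lemma}

\subsection{Proof of Theorem \ref{t:W1}}
(i) Let $h$ be $1$-Lipschitz and let $\varphi$ be given by Lemma \ref{l:stein}. The function $\psi=(K-\eta\Delta)\varphi$ has at most linear growth. Stationarity and \eqref{e:exact} therefore give $\pi_\eta(\A_\eta\varphi)=0$, so that
\[
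\pi_\eta(h)-\pi(h)=\pi_\eta(\A\varphi-\A_\eta\varphi).
\]
Apply Proposition \ref{p:cons} with $\mu=\pi_\eta$. By Proposition \ref{p:erg} and Lemma \ref{l:stein}, both $M$ and $\Lambda$ are bounded uniformly in $\eta$ and $h$. Taking the supremum over $h$ proves (i).

(ii) Combine (i) with Proposition \ref{p:erg} and the triangle inequality. \qed

\section{Proof of Theorem \ref{t:W2}}\label{s:W2}

In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\pi)$, the subspace of centred functions is $L^2_0$, and $C$ depends only on $d$.

\subsection{The second Stein's equation}
Integration by parts gives $1=\pi\big((x_1-\pi(x_1))\,\partial_1G\big)\le L\sqrt{C_P}$. So, for $c_d\le1$, we have $L\sqrt\eta\le1$. Translation by $z$ has norm at most $e^{L|z|/2}$ on $L^2(\pi)$. Hence $S$, $K$, $N$ and $\sqrt\eta\,\nabla N$ have norm at most $C$.

We regard $\A$ as the self-adjoint operator of the Dirichlet form $\pi(|\nabla\varphi|^2)$ on $H^1(\pi)$. Local elliptic regularity and Lemma \ref{l:bochner} with $\zeta=\sqrt\pi$ show that its domain is $H^2(\pi)$, and that
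\[
\|\nabla^2\varphi\|\le\|\A\varphi\|+2L\|\nabla\varphi\|.
\]
For $h\in L^2_0$, the Poincar\'e inequality provides a centred solution $\varphi=\A^{-1}h$ of $\A\varphi=h$, and $w=\nabla\varphi$ satisfies
\begin{equation}\label{e:L2}
\|w\|\le\sqrt{C_P}\,\|h\|,\qquad\|\nabla w\|\le3L\sqrt{C_P}\,\|h\|.
\end{equation}
By density, \eqref{e:taylor} and \eqref{e:local} hold for $\varphi\in H^2(\pi)$. So does \eqref{e:split} when $\A\varphi\in H^1(\pi)$.

\subsection{Proof of Theorem \ref{t:W2}}
\emph{Step 1: construction of $\pi_\eta$.}
Lemma \ref{l:kernel}(i) gives $|(K-1)w|\le\sqrt\eta\,S|\nabla w|$. By \eqref{e:taylor}, \eqref{e:local} and \eqref{e:L2}, the operator $\mathcal T=(\A_\eta-\A)\A^{-1}:L^2_0\to L^2(\pi)$ satisfies
\[
\|\mathcal T\|\le C\sqrt\eta\,L^2\sqrt{C_P}\le1/2
\]
if $c_d$ is small. A Neumann series yields $r_0\in L^2_0$ with $r_0+\mathcal T^*r_0=-\mathcal T^*1$ and $\|r_0\|\le1$. Put $r=1+r_0$ and $\mu=r\pi$. Then $\langle r,h+\mathcal Th\rangle=0$ for all $h\in L^2_0$. Since $\A_\eta$ annihilates constants, this says that
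\begin{equation}\label{e:inv}
\mu(\A_\eta\varphi)=0\qquad\text{for all }\varphi\in H^2(\pi).
\end{equation}

The inverse of $K-\eta\Delta$ has symbol $(1-e^{-y})/y$, so it preserves the Schwartz class. Thus \eqref{e:exact} and \eqref{e:inv} show that $\mu Q=\mu$ as finite signed measures. It follows that $|\mu|\le|\mu|Q$. These two measures have the same mass, so $|\mu|$ is invariant, and hence so are $\mu^+$ and $\mu^-$.

Every nonzero invariant positive measure has a strictly positive density. As $\mu^+\perp\mu^-$ and $\mu(1)=1$, we conclude that $\mu^-=0$. The same argument, applied to the difference of two invariant probability measures, gives uniqueness. So $\mu=\pi_\eta$.

\smallskip
\emph{Step 2: the gradient of the density.}
By \eqref{e:inv} and the second bound in \eqref{e:local},
\[
|\langle r,\A\varphi\rangle|=|\langle r,\A\varphi-\A_\eta\varphi\rangle|\le CL\|\nabla\varphi\|,\qquad\varphi\in H^2(\pi).
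\]
The spectral theorem now gives $r\in H^1(\pi)$ and $\|\nabla r\|\le CL$. Since $\nabla\mu=\pi(\nabla r-rg)$, we obtain $\|\nabla\mu/\pi\|\le CL$.

\smallskip
\emph{Step 3: the error.}
Let $h\in H^1(\pi)$ be centred and put $\varphi=\A^{-1}h$. By \eqref{e:inv} and \eqref{e:split},
\[
\mu(h)=\eta\,\mu\big(g\cdot N\nabla h+g\cdot\nabla N(g\cdot w)-R\big).
\]
Apply Lemma \ref{l:cancel} to $\chi_\rho\mu$ and $\chi_\rho w$, with smooth cutoffs $\chi_\rho$, and let $\rho\to\infty$. Using also \eqref{e:local}, Step 2 and the Cauchy--Schwarz inequality in $L^2(\pi)$, we get
\[
|\mu(h)|\le C\eta\big(L\|\nabla h\|+L^3\|w\|+L^2\|\nabla w\|\big)\le C\eta L^3C_P\|\nabla h\|.
\]
The last inequality uses \eqref{e:L2}, $\|h\|\le\sqrt{C_P}\|\nabla h\|$ and $L^2C_P\ge1$. Finally, Peyre's inequality \cite[Theorem 1]{Pe} states that
\[
W_2(\mu,\pi)\le2\sup\big\{|\mu(h)-\pi(h)|:\ \|\nabla h\|\le1\big\}.
\]
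This proves the theorem. \qed

\section{Proof of Theorem \ref{t:fin}}\label{s:fin}

\subsection{The backward equation}
Here $b$ is bounded, and we normalize $\|\nabla h\|_\infty+\|\nabla^2h\|_\infty\le1$. On $L^\infty(\R^d)$ the Laplacian is sectorial, and $\|\nabla(\lambda-\Delta)^{-1}\|\le C|\lambda|^{-1/2}$ in its sector. A Neumann series transfers both properties to $\A$ for large $|\lambda|$. Hence $\A$ generates an analytic semigroup \cite[Chapter 2]{Lu}, with
\[
\|\nabla e^{\tau\A}\|\le C\tau^{-1/2},\qquad\|\A e^{\tau\A}\|\le C\tau^{-1},\qquad0<\tau\le T.
\]
Put $v(\tau)=e^{\tau\A}\A h$ and $u(\tau)=h+\int_0^\tau v(s)\,\dif s$. Then $\partial_\tau u=\A u=v$, and the It\^o--Krylov formula \cite[Section 2.10]{Kr} gives $u(\tau)=P_\tau h$. For $0<\tau\le T$ we have
\begin{equation}\label{e:back}
\|\nabla u\|_\infty+\|\Delta u\|_\infty+\|v\|_\infty\le C,\qquad
\|\nabla v\|_\infty\le C\tau^{-1/2},\qquad\|\Delta v\|_\infty\le C\tau^{-1}.
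\end{equation}

\subsection{Proof of Theorem \ref{t:fin}(i)}
Let $\mu_k$ be the law of $\tilde X_k$, and write $t_k=k\eta$, $\tau_k=(n-k)\eta$ and $u_k=u(\tau_k)$. Set
\[
\psi_k=(K-\eta\Delta)u_k=u_k-\eta(1-N)\Delta u_k.
\]
Then $\|\psi_k-u_k\|_\infty\le C\eta$. Driving one step of \eqref{e:SDE} and \eqref{e:EM} by the same noise shows that $\|QF-P_\eta F\|_\infty\le2\eta\|b\|_\infty\|\nabla F\|_\infty$. This settles the case $n\le2$. For $n>2$ we apply it to the first and last steps and obtain
\[
\E h(\tilde X_n)-\E h(X_{n\eta})=O(\eta)+\sum_{k=1}^{n-2}\mu_k(Q\psi_{k+1}-\psi_k).
\]
By \eqref{e:exact} and $\partial_\tau v=\A v$, the $k$th summand equals $E_k+E_k'$, where
\begin{align*}
E_k&=\eta\,\mu_k(\A_\eta u_{k+1}-\A u_{k+1}),\\
E_k'&=\int_{\tau_{k+1}}^{\tau_k}\mu_k\big(\eta(1-N)\Delta v(\tau)-(\tau_k-\tau)\A v(\tau)\big)\,\dif\tau.
\end{align*}

\emph{The terms $E_k$.}
Proposition \ref{p:cons} and \eqref{e:back} give
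\[
|E_k|\le C\eta^2\big(1+\sqrt{I(\mu_k)}+\tau_{k+1}^{-1/2}\big).
\]
It therefore suffices to show that $\sum_{k=1}^n\eta\sqrt{I(\mu_k)}\le C$. Comparing $j$ steps of the scheme with $j$ driftless steps, the chain rule for relative entropy gives
\begin{equation}\label{e:KL}
\mathrm{KL}(\mu_k\,|\,\mu_{k-j}H^j)\le\tfrac14\|b\|_\infty^2\,j\eta,\qquad1\le j\le k.
\end{equation}
Taking $j=k$ yields $\Ent(\mu_k)\ge\frac d2\log t_k-C$. The bound $\E|\tilde X_k-x|^2\le Ct_k$ yields $\Ent(\mu_k)\le\frac d2\log t_k+C$. Summing Lemma \ref{l:fisher}, we find
\[
\sum_{j<k\le2j\wedge n}\eta I(\mu_k)\le C,\qquad\text{and hence}\qquad\sum_{j<k\le2j\wedge n}\eta\sqrt{I(\mu_k)}\le C\sqrt{t_j}.
\]
Summing over $j=1,2,4,\dots$ and using $I(\mu_1)=d/(2\eta)$ proves the claim. Thus $\sum_k|E_k|\le C\eta$.

\smallskip
\emph{The terms $E_k'$.}
Let $F$ be $v(\tau)$ or $Nv(\tau)$, where $\tau\in[\tau_{k+1},\tau_k]$. By \eqref{e:KL}, Pinsker's inequality and an integration by parts against the Gaussian kernel,
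\[
|\mu_k(\Delta F)|\le C\sqrt{j\eta}\,\|\Delta F\|_\infty+\frac{C}{\sqrt{j\eta}}\,\|\nabla F\|_\infty,\qquad1\le j\le k.
\]
Choose $j=\lfloor\min(k,\sqrt\tau/\eta)\rfloor$, which is at least one because $\tau\ge\eta$ and $\eta\le1$. By \eqref{e:back},
\[
|\mu_k(\Delta F)|\le C\tau^{-3/4}+C(t_k\tau)^{-1/2}.
\]
Since $t_k\ge(n\eta-\tau)/2$ and $\|b\cdot\nabla v\|_\infty\le C\tau^{-1/2}$, it follows that
\[
\sum_k|E_k'|\le C\eta\int_0^{n\eta}\Big(\tau^{-3/4}+\frac1{\sqrt{\tau(n\eta-\tau)}}\Big)\dif\tau\le C\eta.
\]
This proves the estimate. For $d=1$, a bounded Borel drift is almost everywhere the derivative of its Lipschitz primitive, so (A1) holds with $f=0$. \qed

\subsection{Proof of Theorem \ref{t:fin}(ii)}
Put $\omega=\eta^{-1/2}$. Let $Y_t$ and $\tilde Y_j$ be $\omega$ times the first coordinates of $X_t$ and $\tilde X_j$.

For $s(t)=\E\sin Y_t$ and $q(t)=\E\cos2Y_t$, It\^o's formula gives
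\[
q'=-4\omega^2q+O(\omega),\qquad s'=-\omega^2s+\tfrac\omega2(1+q).
\]
Hence $|q(t)|\le e^{-4\omega^2t}+C/\omega$, and
\[
s(t)=\frac1{2\omega}+O\big(\omega^{-1}e^{-\omega^2t}+\omega^{-2}\big).
\]

The scheme satisfies $\tilde Y_{j+1}=\tilde Y_j+\omega^{-1}\cos\tilde Y_j+\sqrt2\,\xi$ with a fresh standard Gaussian $\xi$. The corresponding expectations therefore obey
\[
q_{j+1}=e^{-4}q_j+O(\omega^{-1}),\qquad s_{j+1}=e^{-1}\Big(s_j+\frac{1+q_j}{2\omega}\Big)+O(\omega^{-2}).
\]
Hence $|q_j|\le e^{-4j}+C/\omega$, and
\[
s_j=\frac1{2(e-1)\omega}+O\big(\omega^{-1}e^{-j}+\omega^{-2}\big).
\]

Now $\E h(X_1)=\int_0^1s(t)\,\dif t$ and $\E h(\tilde X_n)=\eta\sum_{j<n}s_j$, which gives the expansion. The bound in total variation follows by comparing $s(1)$ with $s_n$. \qed

\appendix
\section{Ergodicity and Fisher information of the scheme}\label{a:erg}

\begin{proof}[Proof of Lemma \ref{l:fisher}]
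Let $X\sim\mu$, and split one step of the scheme as
\[
Y=X-\eta b(X)+\sqrt\eta\,\xi,\qquad X'=Y+\sqrt\eta\,\xi',
\]
with independent standard Gaussian vectors $\xi,\xi'$. The conditional entropy of $Y$ given $X$ is $\frac d2\log(2\pi e\eta)$. Comparing the conditional law of $X$ given $Y$ with $\mathcal N(Y,\eta I)$ gives
\[
\Ent(X\,|\,Y)\le\frac d2\log(2\pi\eta)+\frac{\E|X-Y|^2}{2\eta}=\frac d2\log(2\pi e\eta)+\frac\eta2\,\mu(|b|^2).
\]
Therefore
\[
\Ent(Y)=\Ent(X)+\Ent(Y|X)-\Ent(X|Y)\ge\Ent(X)-\frac\eta2\,\mu(|b|^2).
\]
By de Bruijn's identity, and because Fisher information decreases under convolution,
\[
\Ent(X')-\Ent(Y)=\frac12\int_0^\eta I(Y+\sqrt t\,\xi')\,\dif t\ge\frac\eta2\,I(X').
\]
Adding the last two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:erg}]
The assumptions give $\langle b(x),x\rangle\ge\frac m2|x|^2-C$ and $|b(x)|\le C(1+|x|)$. For small $\eta$ it follows that $|x-\eta b(x)|^2\le(1-m\eta/2)|x|^2+C\eta$. Hence $V(x)=|x|^4$ satisfies
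\[
QV\le(1-c\eta)V+C\eta.
\]
With $j=\lceil1/\eta\rceil$ we obtain $Q^jV\le e^{-c}V+C$.

Let $|x|\le\rho$ and $Z_i=(1-i/j)x+\sqrt{2\eta}(\xi_1+\dots+\xi_i)$. The law $\gamma$ of $Z_j$ does not depend on $x$. Comparing the path $Z$ with the scheme started at $x$ gives
\[
\mathrm{KL}(\gamma\,|\,\delta_xQ^j)\le\frac\eta4\sum_{i<j}\E\Big|b(Z_i)-\frac x{j\eta}\Big|^2\le C_\rho.
\]
By Markov's inequality, the density of $\delta_xQ^j$ is at least $e^{-4(C_\rho+1)}\gamma$ on a set of $\gamma$-measure at least $3/4$. Thus any two laws $\delta_xQ^j$ and $\delta_yQ^j$ with $|x|,|y|\le\rho$ have common mass at least $\frac12e^{-4(C_\rho+1)}$.

Harris' theorem \cite{Ha} states that such a drift condition, together with such an overlap on a large enough sublevel set of $V$, implies geometric convergence to a unique invariant measure in the $(1+V)$-weighted total variation norm. Its constants depend only on those in the two conditions. We apply it to $Q^j$ and use the one-step drift bound for intermediate times. The weighted norm dominates a multiple of $W_1$, which gives the stated convergence. The drift bound also gives $\pi_\eta(V)\le C$.

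Finally, $\pi_\eta=\pi_\eta Q$ is a Gaussian convolution, so its density is smooth, positive and bounded. Lemma \ref{l:fisher} gives $I(\pi_\eta)\le\pi_\eta(|b|^2)\le C$.
\end{proof}

\section{Proofs of the remaining lemmas in Section \ref{s:W1}}\label{a:lem}

\begin{proof}[Proof of Lemma \ref{l:kernel}]
Let $\kappa$ be the inverse Fourier transform of $y/(e^y-1)$ with $y=\sum_j\xi_j^2$. Consider complex $\xi$ with $|\mathrm{Im}\,\xi|\le1$. If $\mathrm{Re}\,y=0$, then $|\mathrm{Re}\,\xi|=|\mathrm{Im}\,\xi|\le1$, so $|y|\le2<2\pi$. The symbol therefore has no pole in this tube, and it has Gaussian decay in $\mathrm{Re}\,\xi$. Shifting the contour by $iz/|z|$ proves (i).

Let $\Gamma_\rho\ge0$ be the Green function of the ball of radius $\rho$ with pole at the centre, extended by zero. Then $\Delta\Gamma_\rho=\sigma_\rho-\delta_0$, where $\sigma_\rho$ is the uniform probability measure on the sphere of radius $\rho$. Moreover $\int\Gamma_\rho=\rho^2/(2d)$ and $\int|\nabla\Gamma_\rho|=\rho$. Since $\kappa$ is radial with integral one, $\nu=\int\kappa(z)\,\Gamma_{|z|}\,\dif z$ satisfies (ii).
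\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bochner}]
Suppose first that $\varphi$ is smooth and $\zeta$ has compact support. Then
\[
|\nabla^2\varphi|^2-(\Delta\varphi)^2=\dv\big(\nabla^2\varphi\,\nabla\varphi-\Delta\varphi\,\nabla\varphi\big).
\]
Multiply by $\zeta^2$ and integrate by parts. If $p,q,r$ denote the three norms in the statement, in order, we get $p^2\le q^2+2pr+2qr$. This reads $(p-r)^2\le(q+r)^2$, so $p\le q+2r$. The general case follows by mollifying $\varphi$ and then removing a cutoff from $\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stein}]
Let $G^\varepsilon$ be a standard mollification of $G$, and put $b^\varepsilon=f+\nabla G^\varepsilon$. Denote the corresponding semigroup and invariant measure by $P_t^\varepsilon$ and $\pi^\varepsilon$. The Lyapunov function $|x|^2$ bounds the second moments of $\pi^\varepsilon$ and $\pi$ by $C$. Moreover,
\[
\langle b^\varepsilon(x)-b^\varepsilon(y),x-y\rangle\ge k(|x-y|)\,|x-y|^2,\qquad k(r)=\max\Big(-\ell,\ m-\frac a{r^2}\Big)-\frac{2L}r.
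\]
The function $k$ is continuous on $(0,\infty)$, with $\liminf_{r\to\infty}k(r)>0$ and $\int_0^1r\,k(r)^-\,\dif r<\infty$. For a locally Lipschitz drift satisfying such a bound, Eberle's reflection coupling \cite{Eb} gives
\[
W_1(\delta_xP^\varepsilon_t,\delta_yP^\varepsilon_t)\le Ce^{-ct}|x-y|,
\]
with $c,C$ depending only on $k$.

Consequently $\varphi^\varepsilon=-\int_0^\infty(P_t^\varepsilon h-\pi^\varepsilon(h))\,\dif t$ is Lipschitz, uniformly in $\varepsilon$ and $h$, and it solves
\[
\Delta\varphi^\varepsilon=h-\pi^\varepsilon(h)+b^\varepsilon\cdot\nabla\varphi^\varepsilon.
\]
The right side is locally bounded, uniformly in $\varepsilon$. So $\varphi^\varepsilon-\varphi^\varepsilon(0)$ is bounded in $W^{2,p}_{\rm loc}$ for every $p<\infty$. Along a subsequence it converges in $\mathcal C^1_{\rm loc}$ to a function $\varphi$ with the same Lipschitz bound, and $\pi^\varepsilon(h)$ converges to some $c_0$. Since $b^\varepsilon\to b$ almost everywhere, $\A\varphi=h-c_0$.

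Finally, apply the It\^o--Krylov formula to $\varphi$ along the stationary solution of \eqref{e:SDE}. As $\nabla\varphi$ is bounded, we get $\pi(\A\varphi)=0$. Hence $c_0=\pi(h)$.
\end{proof}

\end{document}
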